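# Torsion and Topological Mirror Symmetry for Lagrangian Fibrations

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

The conjecture of Strominger, Yau and Zaslow [19] predicts that mirror Calabi–Yau $n$-folds carry dual special Lagrangian torus fibrations $f:X\to B$ and $\check f:\check X\to B$. Gross [11], [12] asked whether this duality alone forces a topological form of mirror symmetry. For fibrations with sections and a coefficient ring $A$, the natural statement is

$$H^{even}(X,A)\cong H^{even+n}(\check X,A),\qquad H^{odd}(X,A)\cong H^{odd+n}(\check X,A).\tag{0.1}$$

Theorem 3.10 of [12] proves (0.1) for $n=3$ and $A=\mathbf Z[1/2]$. It assumes that $B$ is simply connected, that $H^1(X,\mathbf Z)=0$, and that both fibrations are *simple*, meaning that monodromy determines the cohomology of the singular fibres. Over $\mathbf Z$ it leaves an extension problem at the prime 2, which disappears if $X$ and $\check X$ are simply connected. In the later survey [13], Gross expects the result to hold over $\mathbf Z$.

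There is evidence for this expectation. Batyrev and Kreuzer [2] checked the exchange of torsion for mirror hypersurfaces in toric fourfolds. Treumann [21] computed the cohomology of four flat threefolds and proved a $K$-theoretic duality for them.

We confirm the expectation, remove the auxiliary hypotheses, and then take up higher dimensions. Our fibrations are the integral Lagrangian fibrations with section of Definition 1.1, which include those of [12, Theorem 3.10]. The results are as follows.

(1) **If $n=3$, then (0.1) holds over $\mathbf Z$ for every dual pair** (Theorem 2.4). Nothing is assumed about fundamental groups, Betti numbers, simplicity or the regularity of the discriminant. In fact, every such fibration is simple and satisfies
$$H^k(X,\mathbf Z)\cong\bigoplus_{i+q=k}H^i(B,R^qf_*\mathbf Z),$$
whether or not it has a dual.

(2) **In every dimension, (0.1) holds over $\mathbf Z[1/(n-1)!]$ for dual simple real analytic fibrations** (Theorem 3.4). No local models for the singular fibres are prescribed.

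(3) **Over $\mathbf Z$, (0.1) is false in every dimension $n\ge5$.** It fails at the prime 2 for all $n\ge 5$, and at an odd prime $p$ for all $n\ge 3p^2$ (Theorems 4.3 and 4.5). The examples are special Lagrangian fibrations of flat Calabi–Yau manifolds. Thus every prime must eventually be inverted in (2).

We do not settle (0.1) at the primes 2 and 3 when $n=4$, nor at an odd prime $p$ when $p<n<3p^2$. We also do not know whether simplicity and analyticity can be dropped from (2).

In §1 we recall action-angle coordinates and derive a bar complex model for the smooth locus of $f$. In §2 we use it to compute the Leray differentials with all cyclic coefficients. For torus bundles, differentials of this kind were studied by Charlap and Vasquez [4]. They vanish here because an alternating form on $\mathbf F_2^3$ has a canonical quadratic refinement.

In §3 we use Lieberman's device of multiplying by $m$ along the fibres (see [15]). This map need not extend over the critical points of $f$. The main work is to extend its action on cohomology, using a covering space whose cohomological dimension is lowered by the Lagrangian condition.

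The counterexamples are in §4. Non-degeneration of the spectral sequence of a split extension is known at every prime by Totaro's work [20]. We need in addition degeneration for the dual lattice, and a compact flat base which detects the difference.

*Convention.* Dimension means covering dimension, and cohomology means sheaf cohomology. A subscript $b$ or $U$ denotes the part of a space lying over $b\in B$ or $U\subseteq B$. We put $\mathbf Z/0=\mathbf Z$ and $\mathcal R^q=R^qf_*\mathbf Z$.

## §1. Integral Lagrangian Fibrations.

Let $X$ be a closed connected symplectic $2n$-manifold, $n\geq2$, and let $B$ be a closed oriented $n$-manifold. Let $f:X\to B$ be a $C^\infty$ map with a $C^\infty$ section $\sigma$. Write $\Sigma$ for its critical locus, $X^\#=X-\Sigma$, and $f^\#=f|_{X^\#}$.

**Definition 1.1.** *We call $f$ an integral Lagrangian fibration with section if, for every $b\in B$,*

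*(1) $X_b^\#$ is a connected Lagrangian submanifold, dense in $X_b$;*

*(2) $\dim\Sigma_b\le n-2$.*

The integral special Lagrangian fibrations with section in [12], and the simple ones in [12, Theorem 3.10], are of this kind. Indeed, the singular set of a fibre has Hausdorff dimension at most $n-2$ by Almgren's theorem [1], and hence covering dimension at most $n-2$ by [14, Ch. VII]. Theorem 2.4 of [12] and its proof identify the complement of this set with $X_b^\#$ and show that it is connected. The holomorphic volume form orients $B$.

From now on $f$ is as in Definition 1.1. We recall the following facts from [8] and [12, §2]. Hamiltonian flows of functions on $B$ define an action of $T_b^*B$ on $X_b$. The orbit of $x$ has dimension $\operatorname{rank}df_x$, and $X_b^\#$ is a single orbit. Acting on $\sigma$ gives a surjective local diffeomorphism $\exp:T^*B\to X^\#$ and an identification
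$$X^\#=T^*B/\Lambda .$$
Here $\Lambda\subseteq T^*B$ is closed and étale over $B$, and its fibres are discrete subgroups. We regard $\Lambda$ as a sheaf.

Put $\Delta=f(\Sigma)$, and let $j:B_0=B-\Delta\to B$ be the inclusion.

**Lemma 1.2.** *The Hausdorff dimension of $\Delta$ is at most $n-2$. Every constant sheaf $A$ satisfies $A=j_*j^*A$. For every $m\ge0$, the map $\Lambda/m\to j_*j^*(\Lambda/m)$ is injective.*

*Proof.* The orbit of a point of $\Sigma_b$ lies in $\Sigma_b$, so $df$ has rank at most $n-2$ there. The first assertion follows from Federer's form of Sard's theorem [9, 3.4.3]. Thus $\Delta$ is nowhere dense and separates no connected open set [14, Ch. IV], which gives the second.

A section $\lambda$ of $\Lambda$ is a continuous 1-form, so it vanishes if it vanishes off $\Delta$. If $m>0$ and $\lambda$ is divisible by $m$ off $\Delta$, then $\lambda/m$ takes values in $\Lambda$ everywhere, because $\Lambda$ is closed. $\bullet$

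Let $\mathcal B$ be the bar complex of the sheaf $\Lambda$,
$$\cdots\to\mathbf Z[\Lambda\times\Lambda]\xrightarrow{\ \partial\ }\mathbf Z[\Lambda]\xrightarrow{\ 0\ }\mathbf Z,\qquad \partial[x|y]=[x]+[y]-[x+y],$$
with $\mathbf Z$ in degree zero. Its cohomology sheaf in degree $-k$ is $\bigwedge^k\Lambda$.

**Lemma 1.3.** *There is an isomorphism $Rf^\#_!\mathbf Z\cong\mathcal B[-n]$. The natural map $\iota:Rf_!^\#\mathbf Z\to Rf_*\mathbf Z$ is an isomorphism on cohomology sheaves in degrees $\ge n-1$. In particular $\mathcal R^{n-1}=\Lambda$, $\mathcal R^n=\mathbf Z$, and $\mathcal R^q=0$ for $q>n$.*

*Proof.* The Čech nerve of $\exp$ consists of the spaces $T^*B\times_B\Lambda^k$, with powers taken over $B$. They are étale over $X^\#$, and their direct images of $\mathbf Z$ with proper support form a left resolution of $\mathbf Z_{X^\#}$. Since $T^*B$ is an oriented vector bundle, $Rf^\#_!$ takes the $k$-th term to $\mathbf Z[\Lambda^k][-n]$. The face maps give the bar differential.

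By Definition 1.1(2), the map $H^q_c(X_b^\#,\mathbf Z)\to H^q(X_b,\mathbf Z)$ is bijective for $q\ge n$ and surjective for $q=n-1$. The kernel of $\Lambda\to\mathcal R^{n-1}$ is supported on $\Delta$, so it vanishes by Lemma 1.2. (This last argument is from [12, Theorem 2.4].) $\bullet$

The fibres are connected, so $\mathcal R^0=\mathbf Z$. Restriction to $\sigma$ splits off this sheaf, and the Poincaré dual of $\sigma(B)$ splits off $\mathcal R^n$. Hence

$$Rf_*\mathbf Z\cong\mathbf Z\oplus\tau_{[1,n-1]}Rf_*\mathbf Z\oplus\mathbf Z[-n].\tag{1.1}$$

**Definition 1.4.** *The fibration $f$ is simple if $\mathcal R^q\to j_*j^*\mathcal R^q$ is an isomorphism for all $q$. Two integral Lagrangian fibrations with section $f,\check f$ over $B$ are dual if $R^1f_*\mathbf Z$ and $R^1\check f_*\mathbf Z$ are dual local systems off the union of the two discriminants.*

This is the $\mathbf Z$-simplicity of [11], [12]. If $f$ and $\check f$ are dual and simple, then

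$$R^qf_*\mathbf Z\cong R^{n-q}\check f_*\mathbf Z.\tag{1.2}$$

Off the two discriminants this is Poincaré duality on a torus. Both sides are the direct images of their restrictions to that open set, since neither discriminant locally separates $B$.

## §2. The Leray Filtration in Dimension Three.

In this section $n=3$. Our first result is [12, Theorem 3.5] without its assumptions on the discriminant and on the number of orbits.

**Theorem 2.1.** *The fibration $f$ is simple, and the sheaves $\mathcal R^q$ are torsion-free.*

*Proof.* The cases $q=0,3$ follow from Lemmas 1.2 and 1.3. Verdier duality gives $R\mathcal Hom(Rf_*\mathbf Z,\mathbf Z)\cong Rf_*\mathbf Z[3]$, and hence a spectral sequence of sheaves
$$\mathcal Ext^i(\mathcal R^{3-q},\mathbf Z)\Longrightarrow\mathcal R^{i+q}.$$
The row $q=0$ vanishes for $i>0$, so $\mathcal R^1\cong\mathcal Hom(\Lambda,\mathbf Z)$. Any sheaf $\mathcal Hom(\mathcal G,\mathbf Z)$ is torsion-free. It is also the direct image of its restriction to $B_0$, because $\mathbf Z=j_*\mathbf Z$. This settles $q=1$.

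The edge map $\Lambda=\mathcal R^2\to\mathcal Hom(\mathcal R^1,\mathbf Z)$ is an isomorphism over $B_0$. It can therefore be identified with the injection $\Lambda\to j_*j^*\Lambda$. Its image is the kernel of
$$d_2:\mathcal Hom(\mathcal R^1,\mathbf Z)\to\mathcal Ext^2(\mathcal R^2,\mathbf Z).$$
Up to sign, this map is composition with the class $e\in\operatorname{Ext}^2(\mathcal R^2,\mathcal R^1)$ of $\tau_{[1,2]}Rf_*\mathbf Z$.

By Lemma 1.3, $e$ is the image of the corresponding class $e^\#\in\operatorname{Ext}^2(\Lambda,\bigwedge^2\Lambda)$ of $\mathcal B$. Negation on $\Lambda$ induces an automorphism of $\mathcal B$ acting by $-1$ on $\Lambda$ and by $+1$ on $\bigwedge^2\Lambda$. Thus $2e^\#=0$.

Consequently, twice any local section $\lambda$ of $j_*j^*\Lambda$ lies in $\Lambda$. Lemma 1.2 with $m=2$ shows that $\lambda$ itself lies in $\Lambda$. $\bullet$

**Lemma 2.2.** *Let $w:\Lambda\times\Lambda\to\mathbf F_2$ be an alternating bilinear map of sheaves. There is a map of sheaves of sets $Q:\Lambda\to\mathbf F_2$ with*
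$$Q(x+y)-Q(x)-Q(y)=w(x,y).$$

*Proof.* Over $B_0$ the space $\Lambda_b/2$ has dimension three, so $w$ has rank zero or two. Let $Q$ be $0$ on the radical and $1$ elsewhere. In rank two this is the form $s^2+st+t^2$ on the quotient by the radical, so the identity holds. No choice was made, so $Q$ is defined on all of $j^*\Lambda$. The map and the identity extend over $B$ because $j_*\mathbf F_2=\mathbf F_2$. $\bullet$

**Proposition 2.3.** *For every $m\ge0$, the Leray spectral sequence of $f$ with coefficients in $A=\mathbf Z/m$ degenerates at $E_2$.*

*Proof.* By Theorem 2.1, $R^qf_*A=\mathcal R^q\otimes A$. By (1.1), the only differentials to consider are
$$d_2^{1,2}:H^1(B,\Lambda\otimes A)\to H^3(B,\mathcal R^1\otimes A),$$
$$d_2^{0,2}:H^0(B,\Lambda\otimes A)\to H^2(B,\mathcal R^1\otimes A).$$

*Step 1: $d_2^{1,2}=0$.* By Lemma 1.3 we may compute the differential in $\mathcal B\otimes A$ and then apply $\iota$. On a fine enough cover, a class $a$ is represented by sections $a_{ij}$ of $\Lambda$ with
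$$a_{ij}+a_{jk}=a_{ik}+m\,h_{ijk}.$$
Here $h$ is a Čech cocycle with values in $\Lambda$, and we take $h=0$ if $m=0$. Put
$$c_{ijk}=[a_{ij}|a_{jk}]-[a_{ik}|mh_{ijk}]-\sum_{t=1}^{m-1}[th_{ijk}|h_{ijk}],$$
keeping only the first term if $m=0$. The boundary of the last sum is $m[h_{ijk}]-[mh_{ijk}]$. Hence, modulo $m$,
$$\partial c_{ijk}=[a_{ij}]+[a_{jk}]-[a_{ik}].$$
So $d_2a$ is represented, up to sign, by $\iota(\delta c)$. Here $\delta$ is the Čech differential, and the bar cycle $\delta c$ is read in $\bigwedge^2\Lambda\otimes A$.

The map $\mu:[x|y]\mapsto x\otimes y$ kills bar boundaries. On $\bigwedge^2\Lambda\otimes A$ it induces the injection $x\wedge y\mapsto x\otimes y-y\otimes x$. The cochain $a_{ij}\otimes a_{jk}$ is a cocycle modulo $m$, so

$$\mu(\delta c)=-\binom m2\,\delta(h\otimes h),\tag{2.1}$$

where $(h\otimes h)_{ijk}=h_{ijk}\otimes h_{ijk}$. This vanishes if $m$ is zero or odd.

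Suppose $m>0$ is even, so that $\binom m2\equiv m/2$. Verdier duality on $B$ gives

$$\operatorname{Hom}(H^3(B,\mathcal R^1\otimes A),A)=\operatorname{Hom}(\mathcal R^1\otimes A,A).\tag{2.2}$$

It therefore suffices to show that $u_*d_2a=0$ in $H^3(B,A)$ for every sheaf map $u:\mathcal R^1\otimes A\to A$.

Put $w(x,y)=u\iota(x\wedge y)$, and let $Q$ be the refinement of $w$ modulo 2 given by Lemma 2.2. At a point $b$ of a fourfold intersection, choose a bilinear form $\varphi:\Lambda_b\times\Lambda_b\to A$ with $\varphi(x,y)-\varphi(y,x)=w(x,y)$. Then $u\iota=\varphi\mu$ at $b$, and (2.1) gives
$$u\iota(\delta c)=\tfrac m2\,\delta\big(\varphi(h,h)\big).$$
Modulo 2, the function $x\mapsto\varphi(x,x)$ is another quadratic refinement of $w$. It differs from $Q$ by an additive function, which contributes nothing because $\delta h=0$. Thus at every point
$$u\iota(\delta c)=\delta\big(\tfrac m2\,Q(h)\big).$$
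The right side is a Čech coboundary, as required.

*Step 2: $d_2^{0,2}=0$.* First let $m>0$, and write $F^\bullet$ for the Leray filtration. This filtration is multiplicative [3, Ch. IV], and $F^4=0$. Hence $F^3H^4(X,A)$ annihilates $F^1H^2(X,A)$ under the perfect Poincaré pairing. By Step 1, (2.2) and Lemma 1.2,
$$
\begin{aligned}
\#E_\infty^{0,2}&\ge\#F^3H^4(X,A)=\#H^3(B,\mathcal R^1\otimes A)\\
&=\#\operatorname{Hom}(\mathcal R^1\otimes A,A)=\#H^0(B_0,\Lambda\otimes A)\ge\#E_2^{0,2}.
\end{aligned}
$$
So $d_2^{0,2}=0$.

Now let $m=0$. The group $H^2(B,\mathcal R^1)$ is finitely generated, because $H^0(B,\Lambda)$ and $E_\infty^{2,1}$ are. By the previous case, the image of $d_2^{0,2}$ dies in $H^2(B,\mathcal R^1/m')$ for every $m'>0$. Its elements are therefore divisible by every $m'$, and so vanish. $\bullet$

**Theorem 2.4.** *Let $f:X\to B$ be an integral Lagrangian fibration with section, with $n=3$. Then the Leray filtration on $H^k(X,\mathbf Z)$ splits, and*
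$$H^k(X,\mathbf Z)\cong\bigoplus_{i+q=k}H^i(B,R^qf_*\mathbf Z).$$
*If $\check f:\check X\to B$ is dual to $f$, then*
$$H^{even}(X,\mathbf Z)\cong H^{odd}(\check X,\mathbf Z),\qquad H^{odd}(X,\mathbf Z)\cong H^{even}(\check X,\mathbf Z).$$

*Proof.* Write $H^k$ and $E^k$ for the two sides of the first formula. By Proposition 2.3 with $m=0$, the group $E^k$ is the associated graded of $H^k$, so it is finitely generated.

For $m>0$, compute $\#H^k(X,\mathbf Z/m)$ in two ways. One uses the Bockstein sequence on $X$. The other uses Proposition 2.3 and the Bockstein sequences of the torsion-free sheaves $\mathcal R^q$. The result is
$$\#(H^k/m)\cdot\#H^{k+1}[m]=\#(E^k/m)\cdot\#E^{k+1}[m],$$
where $[m]$ denotes $m$-torsion. A finitely generated abelian group $G$ is determined by the numbers $\#(G/m)$. Descending induction on $k$ now gives $H^k\cong E^k$.

The equality $\#(H^k/m)=\#(E^k/m)$ also forces every map $F^{i+1}H^k/m\to F^iH^k/m$ to be injective. Each step of the filtration is thus a pure subgroup of a finitely generated group, and hence a direct summand.

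Finally, $f$ and $\check f$ are simple by Theorem 2.1. So (1.2) matches the summand $H^i(B,\mathcal R^q)$, of degree $i+q$ on $X$, with a summand of degree $i+3-q$ on $\check X$. $\bullet$

*Remark 2.5.* By Poincaré duality, the theorem says that $\operatorname{Tors}H^2\oplus\operatorname{Tors}H^3$ is the same for $X$ and $\check X$. The two summands need not be interchanged, as the flat pair in [21] shows.

## §3. Fibrewise Multiplication in Any Dimension.

In this section $n$ is arbitrary, and $X$, $B$ and $f$ are real analytic. Choose finite subanalytic Whitney stratifications of $X$ and $B$ such that $\Sigma$ is a union of strata and $f$ maps each stratum submersively to a stratum [10, Part I, 1.7].

The sheaves $\mathcal R^q$ are constructible, so their cohomology groups are finitely generated. For small coordinate balls $U$ about $b$, the inclusion $X_b\subseteq X_U$ is a homotopy equivalence.

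Let $\tilde X_b$ be the maximal abelian cover of $X_b$. The action of $T_b^*B$ lifts to it and commutes with the deck group $H_1(X_b,\mathbf Z)$. The next lemma plays the part that $\delta$-regularity plays for algebraic integrable systems in [17].

**Lemma 3.1.** *Let $b$ lie in the stratum $S$. There are a continuous map $\psi:\tilde X_b\to T_b^*S$ and a homomorphism $\rho:H_1(X_b,\mathbf Z)\to T_b^*S$ such that*
$$\psi(\gamma x)=\psi(x)+\rho(\gamma),\qquad\psi(\xi\cdot x)=\psi(x)+\xi|_{T_bS}$$
*for all $\gamma\in H_1(X_b,\mathbf Z)$ and $\xi\in T_b^*B$.*

*Proof.* The fibre $X_b$ is partitioned into the manifolds $W_b$, where $W$ runs over the strata above $S$. Suppose $x_i\in W_b$ converges to $x\in W'_b$. Whitney's condition (a) and the surjectivity of $T_xW'\to T_bS$ have the following consequence. After passing to a subsequence, every vector of $T_xW'$ lying over $v\in T_bS$ is a limit of vectors of $T_{x_i}W$ lying over $v$.

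Taking $v=0$ and using the density of $X_b^\#$, we see that every $W'_b$ is isotropic.

Fix $v\in T_bS$, and define a 1-form on each $W_b$ by
$$\theta_v(w)=\omega(\tilde v,w),$$
where $\tilde v$ is a lift of $v$ tangent to $W$. By isotropy, this is independent of the lift. It is also closed. To see this, extend $\tilde v$ locally to a projectable vector field on $W$. Its flow permutes the isotropic fibres, so $d(\iota(\tilde v)\omega)=\mathcal L_{\tilde v}\omega$ vanishes on them.

The convergence of lifts and the compactness of $X_b$ give two more properties. The forms $\theta_v$ are uniformly bounded. Also, $\theta_v(w_i)\to\theta_v(w)$ whenever vectors $w_i$ tangent to $W_b$ converge to a vector $w$ tangent to $W'_b$.

By the subanalytic case of [18, Theorems 2.2 and 3.1], $X_b$ has a triangulation whose realization map is $C^1$ on closed simplices and takes each open simplex into some $W_b$. On an open simplex, the pull-back of $\theta_v$ is bounded and locally exact. It therefore has a Lipschitz primitive, which extends to the closed simplex.

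On each open face, this extension is again a primitive of $\theta_v$. Indeed, translate a segment of the face into the interior and pass to the limit, using the two properties above and dominated convergence. So the primitives glue on the open star of each vertex, and differ by locally constant functions on overlaps. They define a continuous function $\psi_v$ on $\tilde X_b$ which changes by constants under deck transformations. When normalized to vanish at a base point, it is linear in $v$.

On $X_b^\#$, the forms $\theta_v$ are the restrictions of one smooth closed form, and $\psi_v$ is a primitive of that form. Its value on the Hamiltonian vector field of $\xi$ is $\xi(v)$, up to a universal sign which we absorb into $\psi$. This proves the second formula over $X_b^\#$, and hence everywhere by density. $\bullet$

Fix $m\ge1$. Put
$$P=X\times_BX,\qquad D=\Sigma\times_BX\subseteq P.$$
Let $\tilde P_b$ be the quotient of $\tilde X_b\times\tilde X_b$ by the action $\gamma(x,y)=(\gamma x,\gamma^my)$ of $H_1(X_b,\mathbf Z)$. It is a covering space of $P_b$. Let $\tilde D_b$ be the preimage of $D_b$.

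**Lemma 3.2.** *If $b$ lies in a stratum $S$ of dimension $\nu$, then $H^q(\tilde D_b,\mathbf Z)=0$ for $q>2n-2-\nu$.*

*Proof.* The function $\Psi(x,y)=\psi(y)-m\psi(x)$ descends to $\tilde D_b$. Choose a subspace $V\subseteq T_b^*B$ mapping isomorphically to $T_b^*S$, and let it act on $y$. Then $\Psi$ is equivariant, so
$$\tilde D_b\cong\mathbf R^\nu\times\Psi^{-1}(0).$$
We have $\dim\tilde D_b\le2n-2$, and taking a product with $\mathbf R$ raises dimension by one [16]. Thus $\tilde D_b$ is homotopy equivalent to a space of dimension at most $2n-2-\nu$. $\bullet$

**Theorem 3.3.** *There is an endomorphism of $Rf_*\mathbf Z$ in the derived category whose restriction to $B_0$ is pull-back by fibrewise multiplication by $m$.*

*Proof.* Base change and Verdier duality identify $\operatorname{End}(Rf_*\mathbf Z)$ with the Borel–Moore group
$$H^{BM}_{2n}(P,\mathbf Z)=\operatorname{Hom}(R\Gamma(P,\mathbf Z),\mathbf Z[-2n]),$$
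compatibly with restriction to open subsets of $B$; compare [5, §8.6]. Under this identification, the graph of a map acts by pull-back.

The map $g:X^\#\to P-D$ given by $x\mapsto(x,mx)$ is a closed embedding. It suffices to extend the class $g_*[X^\#]$ from $P-D$ to $P$.

We first assemble the covers $\tilde P_b$ into a sheaf. For a simply connected open set $U\subseteq B$, let $\tilde X_U$ be the maximal abelian cover of $X_U$, equipped with a lift of $\sigma|_U$. Put
$$\tilde P_U=(\tilde X_U\times_U\tilde X_U)/H_1(X_U,\mathbf Z),$$
with the action $(\gamma,\gamma^m)$. Let $\mathcal F_U$ be the direct image of $\mathbf Z$ under the covering $\tilde P_U\to P_U$.

For $U'\subseteq U$, there is a unique map $\tilde X_{U'}\to\tilde X_U$ over $X_U$ respecting the lifts of $\sigma$. It induces a map $\mathcal F_U|_{P_{U'}}\to\mathcal F_{U'}$, and these maps are transitive. Let $\mathcal F$ be the sheaf on $P$ associated to
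$$O\longmapsto\varinjlim_{U:\,O\subseteq P_U}\mathcal F_U(O).$$
Using small balls $U$, we see that $\mathcal F|_{P_b}$ is the direct image of $\mathbf Z$ from $\tilde P_b$. Constant functions give a map $\mathbf Z\to\mathcal F$.

The map $g$ has a canonical lift to each $\tilde P_U$. Indeed, $\exp$ lifts to $\widetilde{\exp}:T^*U\to\tilde X_U$, extending the lift of $\sigma$. Translation by $\lambda\in\Lambda_b$ changes $\widetilde{\exp}$ by the deck transformation given by the loop $\lambda$. So
$$\xi\longmapsto(\widetilde{\exp}\,\xi,\ \widetilde{\exp}\,m\xi)\in\tilde P_U$$
descends to $X_U^\#$. These lifts are compatible as $U$ shrinks. Evaluation along them is a map $g^*\mathcal F\to\mathbf Z$ which is the identity on constants.

Composing with integration over $X^\#$, we obtain

$$R\Gamma_c(P-D,\mathcal F)\to R\Gamma_c(X^\#,\mathbf Z)\to\mathbf Z[-2n].\tag{3.1}$$

The obstruction to extending (3.1) to $R\Gamma(P,\mathcal F)$ lies in $\operatorname{Hom}(R\Gamma(D,\mathcal F),\mathbf Z[1-2n])$. This group is built from $\operatorname{Hom}(H^{2n-1}(D,\mathcal F),\mathbf Z)$ and $\operatorname{Ext}^1(H^{2n}(D,\mathcal F),\mathbf Z)$.

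Let $\pi:D\to B$ be the projection, which is proper. The stalk of $R^q\pi_*\mathcal F$ at $b$ is $H^q(\tilde D_b,\mathbf Z)$. By Lemma 3.2, this sheaf is supported on a closed set of dimension at most $2n-2-q$. The Leray spectral sequence of $\pi$ gives
$$H^k(D,\mathcal F)=0\qquad\text{for }k>2n-2.$$
So (3.1) extends. Composing an extension with $R\Gamma(P,\mathbf Z)\to R\Gamma(P,\mathcal F)$ gives the required class. $\bullet$

**Theorem 3.4.** *Let $f:X\to B$ be a simple, real analytic, integral Lagrangian fibration with section, and let $A=\mathbf Z[1/(n-1)!]$. Then the Leray spectral sequence over $A$ degenerates at $E_2$, and*
$$H^k(X,A)\cong\bigoplus_{i+q=k}H^i(B,R^qf_*A).$$
*If $\check f$ is a dual fibration with the same properties, then (0.1) holds over $A$.*

*Proof.* All groups are finitely generated over $A$, so it suffices to work over $\mathbf Z_{(p)}$ for each prime $p\ge n$. Let $m$ be a primitive root modulo $p$, and let $\phi$ be the endomorphism of Theorem 3.3. It acts on $\mathcal R^q$ by $m^q$ over $B_0$, and hence everywhere by simplicity.

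By (1.1) we need only consider $\tau_{[1,n-1]}Rf_*\mathbf Z$, on which $\phi$ also acts. The differences of the numbers $m,m^2,\dots,m^{n-1}$ are units in $\mathbf Z_{(p)}$. The differentials commute with $\phi$, so they vanish.

The operator $\prod_{q=1}^{n-1}(\phi-m^q)$ kills the abutment. The abutment is therefore the direct sum of the eigenspaces of $\phi$, and these are its graded pieces. The last assertion follows from (1.2). $\bullet$

## §4. Flat Counterexamples.

Fix a prime $p$. In this section cohomology has coefficients in $\mathbf F_p$ unless stated otherwise, and $h(Y)=\dim H^*(Y)$.

Let $L$ be a local system of lattices with finite monodromy on a closed connected manifold $M$. Write $T(L)=L_{\mathbf R}/L$ for the associated torus bundle. If $M$ is flat then so is $T(L)$, and its tangent bundle is the pull-back of $TM\oplus L_{\mathbf R}$.

Suppose $B$ is an oriented flat manifold and $\Lambda_{\mathbf R}\cong T^*B$ as local systems. Then $X=T(\Lambda)$ is a flat Kähler manifold with a parallel holomorphic volume form. The map $X\to B$ is a real analytic special Lagrangian fibration with a section and no singular fibres. The same holds for its dual $\check X=T(\Lambda^\vee)$. We call $(X,\check X)$ a *flat dual pair*.

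We will find such pairs with $h(X)<h(\check X)$. Then $H^*(X,\mathbf Z_{(p)})$ and $H^*(\check X,\mathbf Z_{(p)})$ are not isomorphic even as ungraded groups. Multiplying by an elliptic curve preserves the inequality, so one example gives examples in all higher dimensions.

Our monodromy groups will be $p$-groups, so the top exterior power of $L/p$ is trivial. The $E_2$-terms of $T(L)\to M$ and $T(L^\vee)\to M$ then have the same total dimension. It is thus enough to make the second spectral sequence degenerate and the first fail to do so.

**Lemma 4.1.** *Let a finite group $G$ act on a finite connected directed graph $\Theta$, fixing a vertex. Let $L$ be the local system defined by $H_1(\Theta,\mathbf Z)$ and a homomorphism $\pi_1(M)\to G$. Then the spectral sequence of $T(L)\to M$ degenerates at $E_2$.*

*Proof.* This is the Steenrod–Dold splitting for symmetric products [6]. Regard $\Theta$ as a pointed simplicial set. By the Dold–Thom theorem [7], its infinite symmetric product $SP(\Theta)$ is a $K(H_1(\Theta,\mathbf Z),1)$. The group $G$ fixes the base point, so the Borel construction classifies the split extension. The associated bundle over $M$ is therefore fibre homotopy equivalent to $T(L)$.

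Let $V$ be the augmentation kernel of the simplicial vector space $\mathbf F_p[\Theta]$. There is an equivariant isomorphism
$$\mathbf F_p[SP(\Theta)]=\bigoplus_k\operatorname{Sym}^kV.$$
Since $V$ has homology only in degree one, $\operatorname{Sym}^kV$ has homology only in degree $k$. Thus the chain complex of the fibre is equivariantly quasi-isomorphic to the direct sum of its homology groups. $\bullet$

Let $C=\mathbf Z/p$, with generator $g$, and put
$$J=\mathbf Z[C]/(1+g+\dots+g^{p-1}).$$
Multiplication by $g-1$ identifies $J$ with the augmentation ideal, which is $J^\vee$.

Take an $r$-gon and replace each side by $p$ parallel edges. The group $C^r$ acts on the resulting graph $\Theta$, with the $i$-th factor rotating the $i$-th set of edges. Put $N=H^1(\Theta,\mathbf Z)$. There is an exact sequence

$$0\to\mathbf Z\to N\to J_1\oplus\dots\oplus J_r\to0,\tag{4.1}$$

obtained from $r$ copies of $0\to\mathbf Z\to\mathbf Z[C]\to J\to0$ by pushing out along the sum $\mathbf Z^r\to\mathbf Z$.

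Classes $u_1,\dots,u_r\in H^1(M)$ turn these modules into local systems. Lemma 4.1 applies to $N^\vee$. It also applies to $\bigoplus J_i$, on replacing the polygon by a path. So for $P=T(\bigoplus J_i)$ we have $\operatorname{gr}H^*(P)=E_2(P)$.

By (4.1), $T(N)\to P$ is a principal circle bundle. Its Euler class is $\varepsilon=\sum\xi_i$, where $\xi_i$ is pulled back from $T(J_i)$. The leading term $\bar\varepsilon\in E_2^{1,1}(P)$ is, up to sign, the extension class of (4.1).

The fixed points of $C$ on $J_{\mathbf R}/J=(S^1)^p/S^1$ are $(1,\zeta^t,\zeta^{2t},\dots)$, where $\zeta=e^{2\pi i/p}$ and $t\in\mathbf F_p$. On the circle above such a point, $g$ acts by $\zeta^{\pm t}$. With a suitable choice of sign, we obtain a group of sections $\sigma_t:M\to P$, for $t\in\mathbf F_p^r$, such that

$$\sigma_t^*\xi_i=t_ix_i.\tag{4.2}$$

Here $x_i=\beta u_i\in H^2(M)$ is the Bockstein of $u_i$.

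**Lemma 4.2.** *If the spectral sequence of $T(N)\to M$ degenerates at $E_2$, then every bihomogeneous element of $E_2(P)$ killed by $\bar\varepsilon$ is represented by a class in $H^*(P)$ killed by $\varepsilon$.*

*Proof.* The Gysin sequence gives $h(T(N))=2\dim\ker\varepsilon$. Put $W=\bigoplus J_i^\vee/p$. The connecting maps of
$$0\to{\textstyle\bigwedge^q}W\to{\textstyle\bigwedge^q}(N^\vee/p)\to{\textstyle\bigwedge^{q-1}}W\to0$$
are multiplication by $\pm\bar\varepsilon$. So the $E_2$-term for $T(N)$ has dimension $2\dim\ker\bar\varepsilon$. Degeneration makes the inclusion $\operatorname{gr}(\ker\varepsilon)\subseteq\ker\bar\varepsilon$ an equality. $\bullet$

**Theorem 4.3.** *For $p=2$ and every $n\ge5$, there is a flat dual pair of complex dimension $n$ with $h(X)<h(\check X)$.*

*Proof.* For $p=2$, the local system $J$ attached to $\chi\in H^1(M)$ is the sign system $\mathbf Z_\chi$. We have
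$$H^*(T(\mathbf Z_\chi))=H^*(M)[s]/(s^2-\chi s),\qquad\xi=\chi s,$$
where $\sigma_0^*s=0$ and $\sigma_1^*s=\chi$. Both relations can be checked in the universal case. There the total space classifies $\mathbf Z/2*\mathbf Z/2$, whose cohomology in positive degrees is detected by the two sections.

Starting from a point, apply this construction five times, with
$$\chi=0,\quad a_1,\quad a_2,\quad a_3,\quad a_1+a_2+a_3.$$
Here $a_i$ is the class $s$ created at step $i$. The result is a flat 5-manifold $B$. Call the last four classes $\chi_1,\dots,\chi_4$. Their sum is zero, so $B$ is orientable.

The relations $a_1^2=0$, $a_2^2=a_1a_2$ and $a_3^2=a_2a_3$ give $a_1^3=a_2^3=(a_1+a_2+a_3)^3=0$. Therefore

$$\sum_i\chi_i^3=a_3^3=a_1a_2a_3\ne0.\tag{4.3}$$

Take $M=B$, $r=4$ and $u_i=\chi_i$. Then $N_{\mathbf R}\cong T^*B$, so $X=T(N)$ and $\check X=T(N^\vee)$ form a flat dual pair. The spectral sequence of $\check X$ degenerates by Lemma 4.1. Suppose that of $X$ does too.

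The ring $H^*(P)$ is free over $H^*(B)$ on the monomials $s_I$, for $I\subseteq\{1,2,3,4\}$, and
$$\varepsilon s_I=\sum_{i\notin I}\chi_is_{I\cup\{i\}}+\Big(\sum_{i\in I}\chi_i^2\Big)s_I.$$
Multiplication by $\bar\varepsilon$ is given by the first sum alone. Since $\sum\chi_i=0$, it kills $\sum_{|I|=3}s_I$. By Lemma 4.2, $\varepsilon$ kills a class
$$\sum_{|I|=3}s_I+\sum_{i<j}c_{ij}s_{\{i,j\}^c}+(\text{terms with }|I|\le1),\qquad c_{ij}=c_{ji}\in H^1(B).$$
Taking the coefficient of $s_{\{i\}^c}$ in the product gives
$$\chi_i^2+\sum_{j\ne i}\chi_jc_{ij}=0.$$
Multiply by $\chi_i$ and sum over $i$. The terms involving $c_{ij}$ cancel in pairs, leaving $\sum\chi_i^3=0$. This contradicts (4.3). $\bullet$

For odd $p$ we need flat manifolds on which a high power of a Bockstein survives. A *tower of length $\ell$* is a manifold obtained from a circle in $\ell$ steps, each of which replaces $M$ by $T(J)$ for some class in $H^1(M)$. It is flat, of dimension $1+\ell(p-1)$.

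**Lemma 4.4.** *Let $p$ be odd. For every $k\ge1$, there is a tower of length $3k-1$ carrying a degree one class $u$ with $(\beta u)^k\ne0$.*

*Proof.* We use the chains familiar from Smith theory. Put $t_i=g-1$ for even $i$, and $t_i=1+g+\dots+g^{p-1}$ for odd $i$. Given $u\in H^1(M)$, let $\pi:\tilde M\to M$ be the corresponding $C$-cover.

Say that $(M,u)$ *reaches* $d$ if there are integral singular $i$-chains $c_i$ on $\tilde M$, for $0\le i\le d$, such that $c_0$ is a point and $\partial c_{i+1}=t_ic_i$. These chains map the standard periodic resolution of $C$, truncated at $d$, into the chains of $\tilde M$. Consequently $H^i(C)\to H^i(M)$ is injective for $i\le d$. The circle reaches 1, and we must reach $2k$.

Let $M'=T(J)$ be the bundle defined by $u$. The augmentation $J\to\mathbf F_p$ defines a class $u'$ on $\pi_1(M')=J\rtimes\pi_1(M)$. After rescaling, $\sigma_0^*u'=0$ and $\sigma_1^*u'=u$. So $\sigma_1$ lifts to an equivariant map $\tilde\sigma_1:\tilde M\to\tilde M'$.

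The torus bundle is trivial over $\tilde M$, so $\sigma_1\pi$ and $\sigma_0\pi$ are homotopic. Lifting the homotopy gives
$$\tilde\sigma_1\simeq\tilde\sigma_0\pi$$
for some lift $\tilde\sigma_0:M\to\tilde M'$ of $\sigma_0$.

Suppose $(M,u)$ reaches $d$. The chain $t_dc_d$ is a cycle. If $\pi(t_dc_d)$ bounds in $M$, then the homotopy shows that $\tilde\sigma_1(t_dc_d)$ bounds, so $(M',u')$ reaches $d+1$. For even $d$ this always applies, since $\pi(t_dc_d)=0$.

For odd $d$, the chain $z=\pi(c_d)$ is a cycle, and $\pi(t_dc_d)=pz$. On $\tilde M'$ use the chains $c_i'=\tilde\sigma_1c_i$ for $i<d$, and
$$c_d'=\tilde\sigma_1c_d-\tilde\sigma_0z.$$
The projection of $t_dc_d'$ to $M'$ is $(\sigma_1\pi-\sigma_0\pi)(t_dc_d)$, which is a boundary. One further step therefore reaches $d+1$.

Passing from 1 to $2k$ thus takes $2k+(k-1)$ steps. $\bullet$

**Theorem 4.5.** *For every odd prime $p$ and every $n\ge3p^2$, there is a flat dual pair of complex dimension $n$ with $h(X)<h(\check X)$.*

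*Proof.* Take $r=2$. We first show that, over any base, degeneration for $T(N)$ implies

$$x_1^px_2=x_1x_2^p.\tag{4.4}$$

Each $J_i$ has rank $p-1$, so $\bar\varepsilon^p=\bar\xi_1^p+\bar\xi_2^p=0$. Apply Lemma 4.2 to $\bar\varepsilon^{p-1}$. It gives a class $y\in F^pH^{2p-2}(P)$ with
$$\varepsilon(\varepsilon^{p-1}+y)=0.$$

Let $\tau$ be translation by $\sigma_{(1,0)}$. It acts trivially on $E_2(P)$, so $\tau^*-1$ raises the Leray filtration. Hence
$$\sum_{t\in\mathbf F_p}(\tau^*)^ty=(\tau^*-1)^{p-1}y\in F^{2p-1}H^{2p-2}(P)=0.$$
Pulling back by the zero section, we get $\sum_{t\ne0}\sigma_{(t,0)}^*y=-c$, where $c=\sigma_{(0,0)}^*y$.

For $t\ne0$, (4.2) gives $x_1^p+x_1\sigma_{(t,0)}^*y=0$. Summing over $t\neq0$ yields $x_1^p=-cx_1$. By symmetry, $x_2^p=-cx_2$ with the same $c$. This proves (4.4).

By Lemma 4.4, choose towers $M_1,M_2$ of lengths $3p-1$ and $2$, with classes $u_1,u_2$ such that $x_1^p\ne0$ and $x_2\ne0$. By the Künneth formula, (4.4) fails on $M=M_1\times M_2$. Moreover $TM\cong L_{\mathbf R}$, where $L$ is a sum of constant systems and systems of type $J$. In particular $L\cong L^\vee$.

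Let $B$ be the total space of $T(N)\to M$. It is flat, and it is orientable because its holonomy has odd order. Its dimension is
$$2+(3p+1)(p-1)+(2p-1)=3p^2.$$
Let $\Lambda$ be the pull-back of $L\oplus N$ to $B$. Then $X=T(\Lambda)$ and $\check X=T(\Lambda^\vee)$ form a flat dual pair.

Since $L\cong L^\vee$, we may view $X$ and $\check X$ as the bundles $T(N)$ and $T(N^\vee)$ over the same manifold $Y=B\times_MT(L)$. The map $Y\to M$ has a section, so (4.4) fails on $Y$. Thus the spectral sequence of $X\to Y$ does not degenerate, while that of $\check X\to Y$ does by Lemma 4.1. It follows that $h(X)<h(\check X)$. $\bullet$
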